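\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rough time-dependent potentials and the Kakeya problem]
{Sharp $L^p$ estimates for Schr\"odinger equations with rough time-dependent
potentials, and the Kakeya problem}
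\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_V(t,s)$ be the propagator of $i\partial_tu+\Delta u=V(t,x)u$ on $\R^n$, where
$V\in L^\infty_tC^\sigma_x$. We ask for which $\sigma$ the endpoint estimate
\[
\|U_V(t,0)f\|_p\le C\|f\|_{W^{2a_p,p}},\qquad a_p=n\Big|\frac12-\frac1p\Big|,
\]
of the free equation remains true. For $p>2$ the critical exponent is $2a_p$. For $n\ge2$
we prove that the critical exponent equals $\max\{0,a_p-\frac12\}$ for all $1<p<2$ if and
only if the Kakeya maximal conjecture holds in $\R^n$. With the known cases of that
conjecture, this determines the critical exponent for all $p$ when $n\le3$. For potentials
that are only bounded, the estimate fails for every $p\ne2$ if $n\ge2$, and holds for
$1<p\le2$ if $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Let $V$ be a bounded measurable real function on $\R\times\R^n$. We denote by $U_V(t,s)$
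the unitary propagator of
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+\Delta u=V(t,x)u,& x\in\R^n,\ t\in\R,\\
u(s,x)=f(x),
\end{cases}
\end{equation}
and we put $a_p=n|\frac12-\frac1p|$. When $V=0$, a theorem of Miyachi \cite{Mi} gives
\begin{equation}\label{Miyachi}
\|U_V(t,0)f\|_{p}\le C\|f\|_{W^{2a_p,p}},\qquad 1<p<\infty,
\end{equation}
with $C$ locally bounded in $t$, and the loss of $2a_p$ derivatives is optimal.

For potentials independent of time, smoothness plays no role once derivatives are measured
by the Hamiltonian. After work of Jensen and Nakamura \cite{JN} and of D'Ancona and Nicola
\cite{DN}, Chen, Duong, Li and Yan \cite{CDLY} proved that $e^{itL}(I+L)^{-a_p}$ is bounded on
$L^p$ for every non-negative self-adjoint $L$ with Gaussian heat kernel bounds. This covers
$L=-\Delta+V$ with any bounded $V\ge0$. These results use the fact that the evolution
preserves the spectral subspaces of $L$, which has no substitute when $V$ depends on time.
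In that case, estimates with the loss $2a_p$ have been obtained by time-frequency analysis,
for smooth potentials and for potentials with values in Sj\"ostrand's class $M^{\infty,1}$; see
Cordero, Nicola and Rodino \cite{CNR} and Nicola \cite{Ni}. The class $M^{\infty,1}$ contains
$C^\sigma$ only when $\sigma>n$. As far as we know, the regularity that \eqref{Miyachi} really
requires has not been determined for any $p\ne2$. This is the problem treated here.

For $\sigma>0$ let $C^\sigma=B^\sigma_{\infty,\infty}(\R^n)$ be the H\"older--Zygmund space, and let
$C^0=L^\infty(\R^n)$. Let $\V^\sigma$ be the space of real measurable $V$ with
$\|V\|_{\V^\sigma}=\operatorname{ess\,sup}_t\|V(t,\cdot)\|_{C^\sigma}<\infty$. No regularity in $t$
and no decay in $x$ is assumed. Define
\[
\sigma_n(p)=\inf\{\sigma\ge0:\ \eqref{Miyachi}\text{ holds for all }V\in\V^\sigma
\text{ and all }t\},
\]
where the constant in \eqref{Miyachi} may depend on $V$ and $t$, and set
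\[
\sigma^*_n(p)=\begin{cases}\max\{0,\ a_p-\frac12\},&1<p\le2,\\ 2a_p,&2\le p<\infty.\end{cases}
\]

\begin{theorem}\label{main0}
Let $n\le3$. Then $\sigma_n(p)=\sigma_n^*(p)$ for all $1<p<\infty$.
\end{theorem}

In particular, for $n=2,3$ and $\frac{2n}{n+1}\le p\le2$, any positive H\"older exponent is
enough. For $n=3$ and $\frac65<p<2$, the upper bound in Theorem \ref{main0} uses the Kakeya
maximal theorem in $\R^3$ from the recent preprint \cite{OA}. Nothing else in the paper
depends on that preprint. The next subsection shows that a result of this strength cannot be
avoided.

\subsection{General dimension and the method of proof}
A \emph{$\lambda$-tube} is a cylinder in $\R^n$ of length $\lambda\ge1$ and radius $1$. For
$n\ge2$, the Kakeya maximal conjecture is the following statement. For every $\eps>0$, every
$\lambda\ge1$ and every family $\T$ of $\lambda$-tubes with $\lambda^{-1}$-separated directions,
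\begin{equation}\tag{${\rm K}_n$}\label{Kn}
\int_{\R^n}\Big(\sum_{T\in\T}\one_T\Big)^{\frac n{n-1}}dx\le C_\eps\lambda^{\eps}\sum_{T\in\T}|T|.
\end{equation}
By rescaling and duality this is equivalent to the $L^n(\R^n)\to L^n(S^{n-1})$ bound
$C_\eps\delta^{-\eps}$ for the maximal average over unit tubes of radius $\delta$
\cite[Chapter 22]{Ma}. It is proved in \cite{Co} for $n=2$ and in \cite{OA} for $n=3$.

\begin{theorem}\label{main}
Let $n\ge1$ and $1<p<\infty$.
\begin{itemize}
\item[(i)] $\sigma_n(p)\ge\sigma^*_n(p)$. More precisely, if $0\le\sigma<\sigma_n^*(p)$ and $s\ge0$,
then $U_V(1,0)$ is unbounded from $W^{s,p}$ to $L^p$ for some $V\in\V^\sigma$.
\item[(ii)] $\sigma_n(p)=\sigma^*_n(p)$ if $p\ge2$ or $p\le\frac{2n}{n+2}$. For the remaining $p$
one has $\sigma_n(p)\le a_p/2$.
\item[(iii)] For $n\ge2$ the following are equivalent:
{\rm(a)} $\sigma_n(p)=\sigma_n^*(p)$ for all $p\in(1,\infty)$;
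{\rm(b)} $\sigma_n(\frac{2n}{n+1})=0$;
{\rm(c)} the conjecture \eqref{Kn} holds.
\end{itemize}
\end{theorem}

For bounded potentials there is a complete and unconditional answer.

\begin{theorem}\label{bounded}
If $n=1$ and $1<p\le2$, then \eqref{Miyachi} holds for every $V\in\V^0$. If $n=1$ and $2<p<\infty$,
or if $n\ge2$ and $p\in(1,\infty)\setminus\{2\}$, then for every $s\ge0$ there is $V\in\V^0$ such
that $U_V(1,0)$ is unbounded from $W^{s,p}$ to $L^p$.
\end{theorem}

\begin{remark}
We do not determine $\sigma_n(p)$ for $n\ge4$ and $\frac{2n}{n+2}<p<2$. By Theorem \ref{main}(iii),
proving the expected formula there is the same as proving \eqref{Kn}. We also do not decide
whether \eqref{Miyachi} holds at $\sigma=\sigma_n(p)$ when this number is positive.
\end{remark}

The mechanism is as follows. A potential that oscillates at spatial frequency $K$ and temporal
frequency $K^2$ converts part of a slow wave into beams of speed about $K$. A beam collects its
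mass along a $K$-tube and then leaves that tube. If many tubes are compressed into a small set,
the outgoing wave is much more spread out than the incoming one, and the $L^p$ norm grows for
$p<2$. The difficulty in the positive direction is that the beams are scattered again. A small
change of frequency costs almost nothing, so the loss of the Kakeya estimate cannot be paid at
every scattering. The proof has three steps.

\smallskip
$\bullet$ \textbf{Step 1.} We cut phase space into blocks of side $\rho$ and use weighted $L^2$ norms
that move with the free flow. They are stable under multiplication by potentials of frequency at
most $\rho$ (Lemma \ref{transport}).

\smallskip
$\bullet$ \textbf{Step 2.} In each term of the Dyson series, a factor of frequency larger than $\rho$
replaces the weight by its Nikodym maximal function, and the other factors cost a constant
(Proposition \ref{multi}). We then choose $\rho$ separately for each term, so that every loss is
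charged to a factor that can pay for it (Corollary \ref{product}).

\smallskip
$\bullet$ \textbf{Step 3.} For the converse we isolate the first term of the series with Markov's
inequality for polynomials, and test it on random sums of wave packets (Proposition \ref{tubes}).

\smallskip
Several ingredients are classical. Off-diagonal bounds on amalgam blocks by iterated commutators,
as in Lemma \ref{mult}, are the technique of \cite{JN,DN} and of Chen, Duong, Fan, Li and Yan
\cite{CDFLY}. The control of oscillatory operators by Nikodym maximal functions goes back to
C\'ordoba \cite{Co}. The use of Besicovitch sets is that of Fefferman \cite{Fe}, and observing a
Kakeya configuration from far away is an idea from Tao \cite{Ta}.

\subsection{Examples}
1. Let $V(t,x)=\sum_{l=1}^mW_l(x-q_l(t))$, where the $W_l\in C^\sigma$ are real and the $q_l$ are
arbitrary measurable paths, for instance Brownian ones. In the plane, \eqref{Miyachi} holds for
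$\frac43\le p\le2$ whenever $\sigma>0$, and for all $1<p\le2$ if $\sigma\ge\frac12$. In $\R^3$ it
holds for all $1<p\le 2$ if the $W_l$ are bounded and Lipschitz. The constant does not depend on
the paths.

\smallskip
2. Let $u\in C([0,T];L^2)\cap L^\infty([0,T];C^\sigma)$ solve $i\partial_tu+\Delta u=F(|u|^2)u$, with $F$
real and smooth. Take $V=F(|u|^2)$. If $\sigma>\sigma_n(p)$ and $u(0)\in W^{2a_p,p}$, then
$u\in L^\infty([0,T];L^p)$.

\subsection{Notation and structure of the paper}
We write $\|f\|_p$ for the $L^p$ norm, $p'$ for the dual exponent, and
$\|f\|_{W^{s,p}}=\|\langle D\rangle^sf\|_p$. All estimates are proved for Schwartz data. The
\emph{spectrum} of a function is the support of its Fourier transform in $x$. The letters $N$, $K_l$
and $\rho$ denote numbers in $\{1,2,4,\dots\}$. The Littlewood--Paley operators $P_N$ sum to the
identity, with symbols supported in $\{|\xi|\le2\}$ for $N=1$ and in $\{N/2\le|\xi|\le2N\}$ for
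$N\ge2$. Thus $\|P_NW\|_\infty\le CN^{-\sigma}\|W\|_{C^\sigma}$. For $1\le p<2$ we always put
\[
r=\frac p{2-p},\qquad\text{so that}\qquad\frac nr=2a_p .
\]

Section 2 collects facts on amalgam spaces, weights and maximal functions. Section 3 contains the
estimates for the Dyson series, and Section 4 derives \eqref{Miyachi} from them. Section 5 proves the
necessary conditions and completes the proofs of the three theorems.

\section{Preliminaries}

\subsection{Amalgam blocks}
Let $\Q_\rho$ be the standard tiling of $\R^n$ by cubes of side $\rho$, and let $c_Q$ be the centre of
$Q$. Put
\[
\|f\|_{A^p}=\Big(\sum_{Q\in\Q_1}\|f\|_{L^2(Q)}^p\Big)^{1/p}.
\]
For $p\le2$ we have $\|f\|_p\le\|f\|_{A^p}$. Translations are uniformly bounded on $A^p$, so
convolution with an integrable function is bounded on $A^p$. Since $A^p=\ell^p(L^2)$, the
Riesz--Thorin theorem applies to these spaces.

A \emph{dyadic family} is a sequence $S_N=s_N(D/N)$, where the $s_N$ are uniformly bounded in every
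$C^k$, are supported in $\{|\xi|\le8\}$, and for $N\ge2$ vanish on $\{|\xi|<1/8\}$. We fix a dyadic
family $\widetilde P_N$ whose symbols equal $1$ on $\{|\xi|\le4\}$ for $N=1$ and on
$\{N/4\le|\xi|\le4N\}$ for $N\ge2$. The next lemma, a local form of Jawerth's embedding \cite{Ja}, is
what allows us to reach the endpoint loss.

\begin{lemma}\label{embed}
Let $(S_N)$ be a dyadic family, $1<p\le2$ and $a=a_p$. Then
\begin{align}
\sum_NN^{-ap}\|S_Nf\|_{A^p}^p&\le C\|f\|_p^p,\label{e1}\\
\sum_NN^{ap}\|S_Nf\|_{A^p}^p&\le C\|f\|_{W^{2a,p}}^p,\label{e2}\\
\Big\|\sum_NS_Ng_N\Big\|_{A^p}^p&\le C\sum_N\|g_N\|_{A^p}^p.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Give each pair $(N,Q)$, $Q\in\Q_1$, the mass $N^{-n}$, and let
$\Gamma f(N,Q)=N^{n/2}\|S_Nf\|_{L^2(Q)}$. The left side of \eqref{e1} is $\|\Gamma f\|_p^p$. By
Plancherel's theorem $\Gamma$ is bounded on $L^2$. By Minkowski's inequality,
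$\Gamma f(N,Q)\le CN^nF_Q$, where $F_Q=\int|f(y)|\langle y-c_Q\rangle^{-n-1}dy$. Hence the set
$\{\Gamma f>\alpha\}$ has mass at most $C\alpha^{-1}\sum_QF_Q\le C\alpha^{-1}\|f\|_1$. The
Marcinkiewicz theorem gives \eqref{e1}.

For \eqref{e2}, apply \eqref{e1} to $\langle D\rangle^{2a}f$ and the dyadic family
$N^{2a}\langle D\rangle^{-2a}S_N$. Inequality \eqref{e3} holds for $p=1$ by the triangle inequality and
for $p=2$ by Plancherel's theorem, and it follows in general by interpolation.
\end{proof}

\subsection{Temperate weights}
A bounded function $w>0$ is \emph{$\rho$-temperate} if
\[
w(x)\le\big(1+|x-y|/\rho\big)^{n+1}w(y),\qquad x,y\in\R^n.
\]
This inequality is preserved by translations, positive combinations and suprema. A $\rho$-temperate
weight is also $1$-temperate. We write
\[
\|f\|_{[w]}^2=\int_{\R^n}\frac{|f(x)|^2}{w(x)}\,dx .
\]

\begin{lemma}\label{weights}
Let $1\le p<2$.
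\begin{itemize}
\item[(a)] If $w$ is $1$-temperate, then $\|f\|_{A^p}\le C\|f\|_{[w]}\|w\|_r^{1/2}$.
\item[(b)] For every non-zero $f\in A^p$ and every $\rho$ there is a $\rho$-temperate $w$ with
\[
\|f\|_{[w]}\|w\|_r^{1/2}\le C\rho^{a_p}\|f\|_{A^p}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is H\"older's inequality, since $w$ is comparable to a constant on each unit cube. For (b) take
\[
w(x)=\sum_{Q\in\Q_\rho}\|f\|_{L^2(Q)}^{2-p}\big(1+|x-c_Q|/\rho\big)^{-n-1},\qquad
\Sigma=\sum_{Q\in\Q_\rho}\|f\|_{L^2(Q)}^p .
\]
Then $\|f\|_{[w]}^2\le C\Sigma$, and Young's inequality gives $\|w\|_r\le C\rho^{n/r}\Sigma^{1/r}$. It
remains to note that $1+1/r=2/p$, and that $\Sigma\le\|f\|_{A^p}^p$ because $p\le2$.
\end{proof}

\begin{lemma}\label{mult}
Let $m$ be a smooth function on $\R^n$ whose values are bounded operators between two Hilbert spaces.
Suppose that $\|\partial^\gamma m(\xi)\|\le C_0\rho^{|\gamma|}$ for $|\gamma|\le2n+2$. Then
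$\|m(D)g\|_{[w]}\le CC_0\|g\|_{[w]}$ for every $\rho$-temperate $w$, with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
Let $Q,Q'\in\Q_\rho$, let $X$ be multiplication by one coordinate of $x-c_{Q'}$, and let $\partial$ be
the corresponding derivative in $\xi$. The $\kappa$-fold commutator of $X$ with $m(D)$ is
$i^\kappa(\partial^\kappa m)(D)$. Hence, with $k=2n+2$,
\[
\|X^km(D)\one_{Q'}\|_{2\to2}\le\sum_{\kappa=0}^k\binom k\kappa\|\partial^\kappa m\|_\infty
\|X^{k-\kappa}\one_{Q'}\|_\infty\le CC_0\rho^k .
\]
It follows that $\|\one_Qm(D)\one_{Q'}\|_{2\to2}\le CC_0(1+|c_Q-c_{Q'}|/\rho)^{-2n-2}$. After
multiplication by $(w(c_{Q'})/w(c_Q))^{1/2}$ these bounds are still summable in $Q$ and in $Q'$, and
Schur's test applies.
\end{proof}

\subsection{Maximal functions}
For $0<R\le\infty$ let
\[
\N_Rw(x)=\sup_{v\in\R^n,\ |v|\le R}\ \int_0^1w(x-\tau v)\,d\tau .
\]
If $w$ is $\rho$-temperate, so is $\N_Rw$. Let $\mathbf N_r(\lambda)$ be the supremum of
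$\|\N_\lambda w\|_r/\|w\|_r$ over all $1$-temperate $w\in L^r$. By scaling,
\begin{equation}\label{scaled}
\|\N_Rw\|_r\le\mathbf N_r(R/\rho)\|w\|_r\qquad\text{for $\rho$-temperate }w.
\end{equation}

The Nikodym maximal function $\mathcal M_\lambda w(x)$ is the supremum of the averages of $|w|$ over all
$\lambda$-tubes containing $x$. We use two known facts for $n\ge2$. First,
\begin{equation}\label{known}
\|\mathcal M_\lambda\|_{r\to r}\le C_\eps\lambda^{n/r-1+\eps},\qquad1\le r\le\tfrac{n+1}2 ;
\end{equation}
see \cite{CDR}, or \cite{Wo} for a larger range (the case $r=1$ is trivial). Second, \eqref{Kn} implies
$\|\mathcal M_\lambda\|_{n\to n}\le C_\eps\lambda^\eps$; see \cite{Ta} or \cite[Chapter 22]{Ma}.

\begin{lemma}\label{nik}
Let $\lambda\ge1$ and $\eps>0$.
\begin{itemize}
\item[(a)] If $n\ge2$ and $1\le r\le\frac{n+1}2$, then $\mathbf N_r(\lambda)\le C_\eps\lambda^{n/r-1+\eps}$.
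\item[(b)] If $n\ge2$, $r\ge n$ and \eqref{Kn} holds, then $\mathbf N_r(\lambda)\le C_\eps\lambda^\eps$.
\item[(c)] If $n=1$ and $r>1$, then $\mathbf N_r(\infty)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be $1$-temperate. The average $\int_0^1w(x-\tau v)\,d\tau$ is at most $Cw(x)$ if $|v|\le1$, and at
most $C\mathcal M_\mu w(x)$ if $1\le\mu/2\le|v|\le\mu$. Summing over dyadic $\mu\le2\lambda$ gives (a) from
\eqref{known}. It also gives (b), after interpolating the $L^n$ bound for $\mathcal M_\mu$ with the trivial
$L^\infty$ bound. Part (c) is the Hardy--Littlewood maximal theorem.
\end{proof}

\section{Weighted estimates for the Dyson series}

For bounded functions $V_1,\dots,V_j$ of $(t,x)$ and $0\le s\le t\le1$, define
\[
\D_{t,s}(V_1,\dots,V_j)=\int_{s<t_1<\dots<t_j<t}e^{i(t-t_j)\Delta}V_j(t_j)\cdots
e^{i(t_2-t_1)\Delta}V_1(t_1)e^{i(t_1-s)\Delta}\,dt_1\cdots dt_j .
\]
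For $j=0$ this means $e^{i(t-s)\Delta}$. The operator norm on $L^2$ is at most
$\prod_l\|V_l\|_\infty/j!$, and Duhamel's formula gives
\begin{equation}\label{Dyson}
U_V(t,0)=\sum_{j\ge0}(-i)^j\D_{t,0}(\underbrace{V,\dots,V}_{j}).
\end{equation}

\subsection{Norms that move with the free flow}
Fix a real $\chi\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\chi(\xi-k)^2=1$. Given $\rho$, put
$\Pi_\theta=\chi((D-\theta)/\rho)$ for $\theta\in\rho\Z^n$. For a $\rho$-temperate weight $w$ and
$0\le\tau\le1$, define
\[
\|g\|_{[w,\tau]}^2=\sum_{\theta\in\rho\Z^n}\int_{\R^n}\frac{|\Pi_\theta g(x)|^2}{w(x-2\tau\theta)}\,dx .
\]

\begin{lemma}\label{transport}
The following hold with constants depending only on $n$.
\begin{itemize}
\item[(a)] $C^{-1}\|g\|_{[w]}\le\|g\|_{[w,0]}\le C\|g\|_{[w]}$.
\item[(b)] $\|e^{is\Delta}g\|_{[w,\tau+s]}\le C\|g\|_{[w,\tau]}$ for $0\le\tau\le\tau+s\le1$.
\item[(c)] If $W\in L^\infty$ has spectrum in $\{|\xi|\le2\rho\}$, then
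$\|Wg\|_{[w,\tau]}\le C\|W\|_\infty\|g\|_{[w,\tau]}$.
\item[(d)] Let $\rho\le R\le\infty$ and $0\le t\le1$, and let $h(s)$ have spectrum in $\{|\xi|\le R\}$ for
$0<s<t$. Then, with $c_n=2+2\sqrt n$,
\[
\Big\|\int_0^th(s)\,ds\Big\|_{[\N_{c_nR}w]}^2\le C\int_0^t\|h(s)\|_{[w,t-s]}^2\,ds .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{mult} to the $\ell^2$-valued multiplier $(\Pi_\theta)_\theta$ and to its adjoint, and use
$\sum_\theta\Pi_\theta^2=I$.

(b) Let $\tilde\chi\in C_c^\infty$ equal $1$ on $[-1,1]^n$, and put
$m(\xi)=e^{-is|\xi-\theta|^2}\tilde\chi((\xi-\theta)/\rho)$. Since
$|\xi|^2=|\xi-\theta|^2+2\theta\cdot\xi-|\theta|^2$, we have
\[
|\Pi_\theta e^{is\Delta}g|(x)=|m(D)\Pi_\theta g|(x-2s\theta).
\]
Moreover $|\partial^\gamma m|\le C_\gamma\rho^{|\gamma|}$. Change variables and apply Lemma \ref{mult} with the
weight $w(\cdot-2\tau\theta)$.

(c) We have $\Pi_\theta(Wg)=\sum_{\theta'}\Pi_\theta W\Pi_{\theta'}(\Pi_{\theta'}g)$, and only the terms with
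$|\theta'-\theta|\le C\rho$ are non-zero. For these, $w(\cdot-2\tau\theta)$ and $w(\cdot-2\tau\theta')$ are
comparable. By Lemma \ref{mult}, $\Pi_\theta$ and $\Pi_{\theta'}$ are bounded for either weight.

(d) If $\Pi_\theta h(s)\ne0$, then $|2\theta|\le c_nR$. For such $\theta$ the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\int_0^t\Pi_\theta h(s,x)\,ds\Big|^2
&\le\int_0^tw(x-2(t-s)\theta)\,ds\int_0^t\frac{|\Pi_\theta h(s,x)|^2}{w(x-2(t-s)\theta)}\,ds\\
&\le\N_{c_nR}w(x)\int_0^t\frac{|\Pi_\theta h(s,x)|^2}{w(x-2(t-s)\theta)}\,ds .
\end{align*}
Divide by $\N_{c_nR}w(x)$, integrate in $x$, sum in $\theta$, and use (a) for the weight $\N_{c_nR}w$.
\end{proof}

\subsection{The multilinear estimate}
In the rest of this section, $V_l(t,\cdot)$ has spectrum in $\{|\xi|\le2K_l\}$ for all $t$, and
$K=\max_lK_l$. We set $K=1$ if $j=0$.

\begin{proposition}\label{multi}
Let $1\le p<2$, let $f$ have spectrum in $\{|\xi|\le2\rho\}$, and let $m$ be the number of indices $l$ with
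$K_l>\rho$. Then for $0\le t\le1$,
\[
\|\D_{t,0}(V_1,\dots,V_j)f\|_{A^p}\le\frac{C^{j+1}}{\sqrt{j!}}\,\rho^{a_p}\,
\mathbf N_r\Big(\frac{4c_njK}\rho\Big)^{m/2}\prod_{l=1}^j\|V_l\|_\infty\ \|f\|_{A^p},
\]
where $C$ depends only on $n$ and $p$. The factor $\mathbf N_r$ is absent if $m=0$.
\end{proposition}

\begin{proof}
We may assume that $\|V_l\|_\infty=1$ for all $l$. Call an index $l$ large if $K_l>\rho$, and small otherwise. If
$\ell+1,\dots,\ell+b$ are small, then parts (a)--(c) of Lemma \ref{transport}, applied to the integrand, give
\begin{equation}\label{block}
\|\D_{t,s}(V_{\ell+1},\dots,V_{\ell+b})g\|_{[w,t-s]}^2\le C^{b+1}\Big(\frac{(t-s)^b}{b!}\Big)^2\|g\|_{[w]}^2
\le C^{b+1}\frac{(t-s)^b}{b!}\|g\|_{[w]}^2
\end{equation}
for every $\rho$-temperate $w$.

Let $l_1<\dots<l_m$ be the large indices, and put $l_{m+1}=j+1$. Let $w_0$ be the weight given by Lemma
\ref{weights}(b) for $f$ and $\rho$. Put $R=4jK$ and $w_k=\N_{c_nR}w_{k-1}$ for $1\le k\le m$. All these weights are
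$\rho$-temperate. Write $u_l(t)=\D_{t,0}(V_1,\dots,V_l)f$. We claim that there is $B=B(n)$ such that
\begin{equation}\label{claim}
\|u_l(t)\|_{[w_k]}^2\le B^{l+1}\frac{t^l}{l!}\|f\|_{[w_0]}^2\qquad\text{for }l=l_{k+1}-1,\quad0\le k\le m.
\end{equation}

Let $k=0$. The indices $1,\dots,l$ are small, so $u_l(t)$ has spectrum in $\{|\xi|\le2(l+1)\rho\}$. For every
$\theta$ with $\Pi_\theta u_l(t)\ne0$ we therefore have $w_0(x-2t\theta)\le C(l+1)^{n+1}w_0(x)$. By Lemma
\ref{transport}(a),
\[
\|u_l(t)\|_{[w_0]}^2\le C(l+1)^{n+1}\|u_l(t)\|_{[w_0,t]}^2 ,
\]
and \eqref{claim} follows from \eqref{block}.

Now let $k\ge1$ and assume \eqref{claim} for $k-1$. Put $\ell=l_k$, $l=l_{k+1}-1$ and $b=l-\ell$. Then
\[
u_l(t)=\int_0^th(s)\,ds,\qquad h(s)=\D_{t,s}(V_{\ell+1},\dots,V_l)\big[V_\ell(s)u_{\ell-1}(s)\big].
\]
Since $\rho<K$, the spectrum of $h(s)$ lies in $\{|\xi|\le2\rho+2jK\}\subset\{|\xi|\le R\}$. Multiplication by
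$V_\ell(s)$ does not increase the norm $\|\cdot\|_{[w_{k-1}]}$. Lemma \ref{transport}(d), inequality \eqref{block}
and the induction hypothesis give
\[
\|u_l(t)\|_{[w_k]}^2\le C^{b+1}B^\ell\|f\|_{[w_0]}^2\int_0^t\frac{(t-s)^b}{b!}\frac{s^{\ell-1}}{(\ell-1)!}\,ds
=C^{b+1}B^\ell\frac{t^l}{l!}\|f\|_{[w_0]}^2 .
\]
This proves \eqref{claim}, provided $B\ge C$.

Finally, $\|w_m\|_r\le\mathbf N_r(c_nR/\rho)^m\|w_0\|_r$ by \eqref{scaled}. The proposition follows from
\eqref{claim} with $k=m$ and the two parts of Lemma \ref{weights}.
\end{proof}

\subsection{Choice of the block size}

\begin{definition}
A number $\gamma\ge0$ is \emph{admissible} for $p\in[1,2]$ if for every $\eta>0$ there is $C$ such that
\begin{equation}\label{adm}
\|\D_{t,0}(V_1,\dots,V_j)P_N\|_{A^p\to A^p}\le\frac{C^{j+1}}{(j!)^{1/4}}\,N^{a_p}\prod_{l=1}^jK_l^{\gamma+\eta}\|V_l\|_\infty
\end{equation}
for all $t\in[0,1]$, all $N$, all $j\ge0$, and all $K_l$, $V_l$ as above.
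\end{definition}

\begin{corollary}\label{product}
\begin{itemize}
\item[(a)] The number $0$ is admissible for $p=2$. It is admissible for $p<2$ if
$\mathbf N_r(\lambda)\le C_\eps\lambda^\eps$ for all $\eps>0$ and $\lambda\ge1$.
\item[(b)] If $n\ge2$ and $1\le p\le\frac{2n}{n+2}$, then $a_p-\frac12$ is admissible for $p$.
\item[(c)] The set of pairs $(1/p,\gamma)$ with $\gamma$ admissible for $p$ is convex.
\end{itemize}
\end{corollary}

\begin{proof}
Write $a=a_p$. The case $p=2$ is trivial, and (c) is the Riesz--Thorin theorem. In the other cases we apply
Proposition \ref{multi} to $P_Nf$ with a suitable $\rho\ge N$.

(a) Given $\eta\in(0,1)$, put $\delta=\eta/n$ and $\eps=\min\{\delta\eta,\frac14\}$. Let $\rho$ be the smallest
dyadic number with $\rho\ge\max\{N,K^\delta\}$. Since $a\le n/2$, we have $\rho^a\le CN^aK^{\eta/2}$. Each large index
$l$ satisfies $K\le K_l^{1/\delta}$, so
\[
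\mathbf N_r(4c_njK/\rho)^{1/2}\le C(jK)^{\eps/2}\le Cj^{1/8}K_l^{\eta/2}.
\]
We take the product over the large indices and use $j^{j/8}\le e^j(j!)^{1/8}$. This gives \eqref{adm} with $\gamma=0$.

(b) Here $a\ge1$ and $r\le n/2$, so Lemma \ref{nik}(a) gives $\mathbf N_r(\lambda)^{1/2}\le C\lambda^{a-1/2+\eta}$. Let
$K'$ be the second largest of $K_1,\dots,K_j$, counted with multiplicity, with $K'=1$ if $j\le1$. Take
$\rho=\max\{N,K'\}$, so that $m\le1$. If $m=1$, then
\[
\rho^a\,\mathbf N_r(4c_njK/\rho)^{1/2}\le C^j\rho^{1/2}K^{a-1/2+\eta}\le C^jN^a(K')^{a-1/2}K^{a-1/2+\eta},
\]
because $a-\frac12\ge\frac12$. If $m=0$, then either $\rho=N$, or $\rho=K'=K$ and $\rho^a\le(KK')^{a-1/2}$. In every
case \eqref{adm} holds with $\gamma=a-\frac12$.
\end{proof}

\section{Proof of the \texorpdfstring{$L^p$}{Lp} estimates}

Parabolic rescaling and time reversal preserve the classes $\V^\sigma$, so it suffices to consider $0\le t\le1$. If
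$\sigma>0$ and $V\in\V^\sigma$, we insert $V=\sum_NP_NV$ in \eqref{Dyson}. This writes $U_V(t,0)$ as a sum of operators
\[
(-i)^j\D,\qquad\D=\D_{t,0}(P_{K_1}V,\dots,P_{K_j}V),\qquad j\ge0,\quad K_1,\dots,K_j\text{ dyadic},
\]
which converges in the operator norm on $L^2$. For a given $\D$, put $N_0=16(j+1)K$. Each factor moves the spectrum by at
most $2K$, so
\begin{equation}\label{high}
\D P_N=\widetilde P_N\D P_N\qquad\text{for }N\ge N_0 .
\end{equation}
In this section, constants may depend on $\|V\|_{\V^\sigma}$.

\subsection{The range \texorpdfstring{$p<2$}{p<2}}

\begin{proposition}\label{small}
Let $1<p<2$ and let $\gamma$ be admissible for $p$. Then \eqref{Miyachi} holds for all $V\in\V^\sigma$ with $\sigma>\gamma$.
\end{proposition}

\begin{proof}
Let $a=a_p$ and $0<\eta<(\sigma-\gamma)/2$. Put
$E=C^{j+1}(j!)^{-1/4}\prod_lK_l^{\gamma+\eta-\sigma}$. Since $P_N=P_N\widetilde P_N$, inequality \eqref{adm} gives
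\[
\|\D P_Nf\|_{A^p}\le E\,N^a\|\widetilde P_Nf\|_{A^p}.
\]
For $N\ge N_0$ we sum by means of \eqref{high}, \eqref{e3} and \eqref{e2}. For the $O(\log N_0)$ remaining values of $N$ we
use the triangle inequality and \eqref{e2}. The result is
\[
\|\D f\|_{A^p}\le CE\log N_0\,\|f\|_{W^{2a,p}}\le\frac{C^{j+1}}{(j!)^{1/4}}\prod_{l=1}^jK_l^{\gamma+2\eta-\sigma}\,\|f\|_{W^{2a,p}} .
\]
The right side is summable over $K_1,\dots,K_j$ and then over $j$. Since $\|\cdot\|_p\le\|\cdot\|_{A^p}$, the proof is complete.
\end{proof}

\subsection{The range \texorpdfstring{$p>2$}{p>2}}

\begin{proposition}\label{large}
Let $2<p<\infty$. Then \eqref{Miyachi} holds for all $V\in\V^\sigma$ with $\sigma>2a_p$.
\end{proposition}

\begin{proof}
Put $q=p'$ and $a=a_p=a_q$. The adjoint of $U_V(t,0)$ is $g\mapsto\overline{U_{\tilde V}(t,0)\bar g}$, where
$\tilde V(s,x)=V(t-s,x)$. It therefore suffices to prove
\begin{equation}\label{dual}
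\|\langle D\rangle^{-2a}U_V(t,0)f\|_q\le C\|f\|_q\qquad\text{for all }V\in\V^\sigma .
\end{equation}
Put $E=C^{j+1}(j!)^{-1/2}\prod_lK_l^{-\sigma}$. Proposition \ref{multi} with $\rho=\max\{N,K\}$, for which $m=0$, gives
\[
\|\D P_Nf\|_{A^q}\le E\max\{N,K\}^a\|P_Nf\|_{A^q}.
\]
Apply \eqref{high}, then \eqref{e3} with the dyadic family $N^{2a}\langle D\rangle^{-2a}\widetilde P_N$, and then \eqref{e1}. We get
\[
\Big\|\sum_{N\ge N_0}\langle D\rangle^{-2a}\D P_Nf\Big\|_q\le CE\Big(\sum_NN^{-aq}\|P_Nf\|_{A^q}^q\Big)^{1/q}\le CE\|f\|_q .
\]
For $N<N_0$ we use $\|P_Nf\|_{A^q}\le CN^a\|f\|_q$ and the boundedness of $\langle D\rangle^{-2a}$ on $L^q$. These terms
contribute at most $CEN_0^{2a}\|f\|_q$. Hence
\[
\|\langle D\rangle^{-2a}\D f\|_q\le\frac{C^{j+1}}{\sqrt{j!}}\prod_{l=1}^jK_l^{2a-\sigma}\,\|f\|_q ,
\]
and summation gives \eqref{dual}.
\end{proof}

\subsection{Bounded potentials on the line}

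\begin{proposition}\label{line}
Let $n=1$ and $1<p<2$. Then \eqref{Miyachi} holds for all $V\in\V^0$.
\end{proposition}

\begin{proof}
Let $a=a_p$, $\|f\|_{W^{2a,p}}=1$ and $b_N=N^a\|P_Nf\|_{A^p}$. By \eqref{e2}, $\sum_Nb_N^p\le C$. We ignore those $N$ for which
$b_N=0$. Lemma \ref{weights}(b), after multiplying the weight by a constant, gives an $N$-temperate $\omega_N$ with
\[
\|\omega_N\|_r=b_N^{2-p},\qquad\|P_Nf\|_{[\omega_N]}^2\le Cb_N^p .
\]
Put $w_0=\sup_N\omega_N$. Then $\|w_0\|_r^r\le\sum_Nb_N^p\le C$, and $w_0$ is $1$-temperate. We apply Lemma \ref{mult} twice:
to the multiplier $(g_N)\mapsto\sum_N\widetilde P_Ng_N$ with $\rho=1$, and to $e^{it\Delta}\widetilde P_N$ with $\rho=N$. For
$0\le t\le1$ this gives
\[
\|e^{it\Delta}f\|_{[w_0]}^2\le C\sum_N\|e^{it\Delta}P_Nf\|_{[\omega_N]}^2\le C\sum_N\|P_Nf\|_{[\omega_N]}^2\le C .
\]

Let $u_j(t)=\D_{t,0}(V,\dots,V)f$, with $j$ factors, and let $w_j=\N_\infty w_{j-1}$. Parts (a), (b) and (d) of Lemma
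\ref{transport}, with $\rho=1$ and $R=\infty$, give
\[
\|u_j(t)\|_{[w_j]}^2\le C\int_0^t\|u_{j-1}(s)\|_{[w_{j-1}]}^2\,ds .
\]
Thus $\|u_j(t)\|_{[w_j]}^2\le C^{j+1}/j!$. Since $r>1$, Lemma \ref{nik}(c) gives $\|w_j\|_r\le C^{j+1}$. By Lemma
\ref{weights}(a), the series \eqref{Dyson} applied to $f$ converges in $A^p$, with norm at most $C$.
\end{proof}

\section{Necessary conditions and proof of Theorems \ref{main0}, \ref{main} and \ref{bounded}}

Fix $1<p<\infty$ and $\sigma\ge0$, and put $q=p'$. We derive consequences of the following hypothesis.
\begin{itemize}
\item[(H)] There is $s\ge0$ such that $U_V(1,0)$ is bounded from $W^{s,p}$ to $L^p$ for every $V\in\V^\sigma$.
\end{itemize}
Note that (H) for one value of $\sigma$ implies (H) for all larger values. We also fix a Schwartz function $\psi$ with spectrum
in $\{|\xi|\le1\}$ such that
\begin{equation}\label{psi}
|e^{it\Delta}\psi(x)|\ge1\qquad\text{for }|t|\le1,\ |x|\le5n .
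\end{equation}
It suffices to take $\hat\psi\ge0$ with small support and large integral. From now on $K\ge2$ is a real parameter.

\subsection{Linearisation}

\begin{lemma}\label{linear}
Assume {\rm(H)}. Let $f$ and $g$ be Schwartz functions with spectra in $\{|\xi|\le1\}$ and $\{K\le|\xi|\le3K\}$ respectively.
Then for every integer $d\ge1$,
\[
\int_0^1\!\!\int_{\R^n}|e^{i(1-t)\Delta}f|\,|e^{it\Delta}g|\,dx\,dt\le
Cd^2\Big(K^\sigma\|f\|_p\|g\|_q+\frac{K^{-\sigma d}}{d!}\|f\|_2\|g\|_2\Big),
\]
with $C$ independent of $K$, $d$, $f$ and $g$.
\end{lemma}

\begin{proof}
We first show that the bound in (H) is uniform for $\|V\|_{\V^\sigma}\le1$. Otherwise there are $V_k$ in this ball and Schwartz
functions $f_k$, $g_k$ with
\[
\|f_k\|_{W^{s,p}}=\|g_k\|_q=1,\qquad\Big|\int g_k\,U_{V_k}(1,0)f_k\,dx\Big|\ge k+1 .
\]
By Duhamel's formula,
\[
\|(U_V-U_{V_k})(1,0)f_k\|_2\le\int_0^1\|(V-V_k)U_{V_k}(t,0)f_k\|_2\,dt .
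\]
Let $M_0=\sup_k\|V_k\|_\infty<\infty$. By dominated convergence there is $R_k\ge1$ such that
$|\int g_k\,U_V(1,0)f_k|\ge k$ whenever $\|V\|_\infty\le M_0$ and $V=V_k$ for $|x|\le R_k$. Multiply each $V_k$ by a smooth
cutoff at scale $R_k$, translate the resulting potentials so that their supports are far apart, and add them. The sum belongs
to $\V^\sigma$ and violates (H), as one sees by testing on the translates of $f_k$ and $g_k$.

Now put $h(t)=e^{it\Delta}f\cdot e^{i(1-t)\Delta}g$ for $0\le t\le1$. The quantity to be estimated is
$I=\|h\|_{L^1([0,1]\times\R^n)}$, and $h(t)$ has spectrum in $\{K/2\le|\xi|\le4K\}$. Let $\varphi\in C_c^\infty(\R^n\setminus\{0\})$
be even and equal to $1$ on $\{\frac12\le|\xi|\le4\}$. Define
\[
W=cK^{-\sigma}\varphi(D/K)\big(\bar h/|h|\big),
\]
where $\bar h/|h|$ is taken to be $0$ if $h=0$ or $t\notin[0,1]$. Then $\iint Wh=cK^{-\sigma}I$. If $c$ is a small constant, one of
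$\operatorname{Re}W$ and $\operatorname{Im}W$, which we call $V$, satisfies
\[
\|V\|_{\V^\sigma}\le1,\qquad\|V\|_\infty\le K^{-\sigma},\qquad\Big|\iint Vh\Big|\ge\tfrac c2K^{-\sigma}I .
\]
By \eqref{Dyson}, for $-1\le z\le1$,
\[
\int g\,U_{zV}(1,0)f\,dx=\sum_{j\ge0}\alpha_jz^j,\qquad\alpha_1=-i\iint Vh,\qquad
|\alpha_j|\le\frac{K^{-\sigma j}}{j!}\|f\|_2\|g\|_2 .
\]
The left side is at most $C\|f\|_p\|g\|_q$, by the uniform bound and because $\|f\|_{W^{s,p}}\le C\|f\|_p$. Hence the polynomial
$\sum_{j\le d}\alpha_jz^j$ is bounded on $[-1,1]$ by
\[
C\|f\|_p\|g\|_q+\frac{2K^{-\sigma(d+1)}}{(d+1)!}\|f\|_2\|g\|_2 .
\]
By Markov's inequality, $|\alpha_1|$ is at most $d^2$ times this number. This proves the lemma.
\end{proof}

\subsection{An inequality for tubes}
Let $\T$ be a finite family of $K$-tubes, each with a chosen unit vector $\omega_T$ along its axis. Put
$\widetilde T=T-2K\omega_T$. For $Q\in\Q_1$, let $n_Q$ be the number of $T\in\T$ whose axis, a segment of length $K$, passes
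within distance $2+\sqrt n$ of $c_Q$.

\begin{proposition}\label{tubes}
Assume {\rm(H)} with $p<2$. For every finitely supported sequence $b_Q\ge0$ and every $d\ge1$,
\begin{equation}\label{tube1}
\sum_Qb_Q\,n_Q^{1/2}\le Cd^2\Big(K^\sigma\|b\|_{\ell^p}\Big\|\sum_{T\in\T}\one_{\widetilde T}\Big\|_{q/2}^{1/2}
+\frac{K^{-\sigma d}}{d!}\|b\|_{\ell^2}(K\#\T)^{1/2}\Big).
\end{equation}
If moreover $\sigma>0$ and $\#\T\le K^n$, then
\begin{equation}\label{tube2}
\|(n_Q)\|_{\ell^{q/2}}\le CK^{2\sigma}\Big\|\sum_{T\in\T}\one_{\widetilde T}\Big\|_{q/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda_T$ be a maximal $1$-separated subset of the axis of $\widetilde T$. With independent random signs, put
\[
f(x)=\sum_Q\pm\, b_Q\psi(x-c_Q),\qquad g(x)=\sum_{T\in\T}\sum_{y\in\Lambda_T}\pm\, e^{2iK\omega_T\cdot x}\psi(x-y).
\]
These functions have the spectra required in Lemma \ref{linear}. Young's inequality gives $\|f\|_p\le C\|b\|_{\ell^p}$ and
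$\|f\|_2\le C\|b\|_{\ell^2}$. Also $\mathbb E\|g\|_2\le C(K\#\T)^{1/2}$. The sum $\sum_T\sum_y|\psi(\cdot-y)|^2$ is at most
$C\langle\cdot\rangle^{-n-1}*\sum_T\one_{\widetilde T}$, and $q/2\ge1$. So Khintchine's and Young's inequalities give
\[
\mathbb E\|g\|_q\le C\Big\|\sum_T\one_{\widetilde T}\Big\|_{q/2}^{1/2}.
\]

At time $t$, the packet with label $(T,y)$ has modulus $|e^{it\Delta}\psi|(x-y-4tK\omega_T)$. The axis of $\widet+\hspace{-0.8em}\phantom{}$
```

That listing broke off through a typing error in the proof of Proposition 5.2. Replace its last paragraph, which begins "At time $t$", with the following, which runs to the end of the paper.

```latex
At time $t$, the packet with label $(T,y)$ has modulus $|e^{it\Delta}\psi|(x-y-4tK\omega_T)$. Each point of the axis of $T$
lies on the axis of $\widetilde T+4tK\omega_T$ for all $t$ in a subinterval of $[0,1]$ of length $\frac14$. Fix $Q$. Among the
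$n_Q$ tubes counted above, let $n_Q(t)$ be the number of those having, at time $t$, a packet centred within distance
$3+\sqrt n$ of $c_Q$. Then $n_Q(t)\le n_Q$ and $\int_0^1n_Q(t)\,dt\ge n_Q/4$. Consequently
\[
\int_0^1n_Q(t)^{1/2}dt\ge\tfrac14\,n_Q^{1/2}.
\]
For $x\in Q$, Khintchine's inequality and \eqref{psi} give $\mathbb E|e^{i(1-t)\Delta}f(x)|\ge cb_Q$ and
$\mathbb E|e^{it\Delta}g(x)|\ge c\,n_Q(t)^{1/2}$. Since $f$ and $g$ are independent, taking expectations in Lemma \ref{linear}
proves \eqref{tube1}.

For \eqref{tube2}, take $b_Q=n_Q^{(q-1)/2}$ and use $\|b\|_{\ell^2}\le\|b\|_{\ell^p}$. Fix $d$ with $\sigma d\ge n+1$. Then
\eqref{tube1} becomes
\[
\|(n_Q)\|_{\ell^{q/2}}^{1/2}\le C\Big(K^\sigma\Big\|\sum_T\one_{\widetilde T}\Big\|_{q/2}^{1/2}+1\Big),
\]
and the last term can be dropped when $\T$ is not empty.
\end{proof}

\subsection{Four configurations}

\begin{proposition}\label{nec}
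Assume {\rm(H)}.
\begin{itemize}
\item[(a)] If $p>2$, then $\sigma\ge2a_p$.
\item[(b)] If $p<2$, then $\sigma\ge a_p-\frac12$.
\item[(c)] If $p<2$ and $n\ge2$, then $\sigma>0$.
\item[(d)] If $n\ge2$ and $p=\frac{2n}{n+1}$, then the inequality in \eqref{Kn} holds with $\eps=8\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) \emph{A focusing wave.} Let $\hat g(\xi)=\varphi(\xi/K)$ with $0\ne\varphi\in C_c^\infty(\{1<|\xi|<3\})$. Then
$\|g\|_1\approx1$, $\|g\|_q\approx K^{n/p}$ and $\|g\|_2^2\approx K^n$. For $\frac12\le t\le1$ we have
\[
\|e^{it\Delta}g\|_\infty\le C,\qquad\||x|e^{it\Delta}g\|_2\le CK\|g\|_2 .
\]
So half of the mass of $e^{it\Delta}g$ lies in a ball $\{|x|\le C_1K\}$ with $C_1\ge1$, and the integral of $|e^{it\Delta}g|$
over that ball is at least $cK^n$. Take $f(x)=\psi(x/(C_1K))$. By \eqref{psi} and Lemma \ref{linear},
\[
K^n\le Cd^2\big(K^{\sigma+2n/p}+K^n/d!\big).
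\]
Fix $d$ so large that the last term is absorbed, and let $K\to\infty$. We obtain $\sigma\ge n-2n/p=2a_p$.

\smallskip
(b) \emph{A bush.} We may assume that $n\ge2$ and, by monotonicity of (H), that $\sigma>0$. Take tubes centred at the origin
whose vectors $\omega_T$ form a maximal $K^{-1}$-separated subset of the sphere. Then $n_Q\ge cK^{n-1}$ for a cube containing the
origin, while $\sum_T\one_{\widetilde T}\le C\one_{\{|x|\le3K\}}$. For large $K$, \eqref{tube2} gives
$K^{n-1}\le CK^{2\sigma+2n/q}$. Hence $\sigma\ge a_p-\frac12$.

\smallskip
(c) \emph{A Besicovitch set.} Suppose that $\sigma=0$. We use the following form of Besicovitch's construction
\cite[Chapter X, \S1]{St}. For every $\eta>0$ there are finitely many planar rectangles of length $1$, with areas summing to $1$,
such that their union has area less than $\eta$, and such that translating each of them by two units in one of its long
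directions makes them disjoint.

Take the product of each rectangle with $[0,1]^{n-2}$ and dilate by $K$. Pack each resulting box with a maximal family of
disjoint $K$-tubes parallel to the long side of the rectangle, oriented so that the $\widetilde T$ lie in the disjoint
translates. If $K$ is large in terms of $\eta$, then, with constants independent of $\eta$,
\[
\sum_Qn_Q\approx K\#\T\approx K^n,\qquad\sum_T\one_{\widetilde T}\le1,\qquad\#\{Q:n_Q>0\}\le2\eta K^n .
\]
Put $b_Q=n_Q^{1/2}$. By H\"older's inequality, $\|b\|_{\ell^p}\le C\eta^{1/p-1/2}K^{n/p}$. Dividing \eqref{tube1} by $K^n$ gives
\[
1\le Cd^2\big(\eta^{1/p-1/2}+1/d!\big).
\]
This is false if we first choose $d$ large and then $\eta$ small.

\smallskip
(d) \emph{A Kakeya configuration seen from far away.} By (c) we have $\sigma>0$. Here $q/2=n'=\frac n{n-1}\le2$. Let
$T_1,\dots,T_J$ be $\lambda$-tubes with centres $c_\alpha$ and $\lambda^{-1}$-separated directions $\omega_\alpha$. We may assume
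that $\lambda$ is large. Group the tubes according to the cube of side $\lambda$ that contains their centre. Every point meets
tubes from a bounded number of groups. We may therefore treat one group, and assume that $|c_\alpha|\le C\lambda$ for all $\alpha$.

Put $K=\lambda^2$. For each $\alpha$, choose a maximal $K^{-1}$-separated set of unit vectors within distance $(2\lambda)^{-1}$ of
$\omega_\alpha$. Let $\T$ consist of the $K$-tubes centred at $c_\alpha$ with these directions, for all $\alpha$. Each $\alpha$
contributes about $\lambda^{n-1}$ tubes, so $\#\T\le K^n$. The axis of each of them passes within distance $2$ of every point
of $T_\alpha$. Hence
\[
n_Q\ge c\lambda^{n-1}\sum_\alpha\one_{T_\alpha}(x)\qquad\text{for }x\in Q .
\]

The tubes $\widetilde T$ have bounded overlap. Indeed, suppose that $x\in\widetilde T$ and that $T$ comes from $\alpha$. Then
$x=c_\alpha-\tau\omega_T+O(1)$ with $\frac32K\le\tau\le\frac52K$. It follows that
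$|\omega_\alpha+x/|x||\le C/\lambda$, which leaves a bounded number of choices for $\alpha$. For each of them, $\omega_T$ is
determined up to $O(1/K)$. Therefore $\|\sum_T\one_{\widetilde T}\|_{n'}^{n'}\le CKJ\lambda^{n-1}$.

Raising \eqref{tube2} to the power $n'$, we obtain
\[
\lambda^n\int\Big(\sum_\alpha\one_{T_\alpha}\Big)^{n'}dx\le CK^{2\sigma n'}KJ\lambda^{n-1}
\le C\lambda^n\,\lambda^{8\sigma}\,\lambda J .
\]
Since $\lambda J\approx\sum_\alpha|T_\alpha|$, this is the required inequality.
\end{proof}

\subsection{Conclusion}
For $p=2$ the estimate \eqref{Miyachi} is unitarity, so we assume that $p\ne2$.

\begin{proof}[Proof of Theorem \ref{bounded}]
The positive statement is Proposition \ref{line}. The negative statements are parts (a) and (c) of Proposition \ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{nec}(a) and (b).

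For (ii), the case $p>2$ is Proposition \ref{large}, and the case $n=1$, $p<2$ is Proposition \ref{line}. Let $n\ge2$. By
Corollary \ref{product}(b), $a_p-\frac12$ is admissible when $p\le\frac{2n}{n+2}$. At $p=\frac{2n}{n+2}$ this number equals $a_p/2$.
By convexity, $a_p/2$ is admissible for $\frac{2n}{n+2}\le p\le2$. Now apply Proposition \ref{small}.

In (iii), it is clear that (a) implies (b). If (b) holds, then (H) holds at $p=\frac{2n}{n+1}$ for every $\sigma>0$, and
Proposition \ref{nec}(d) gives (c). Finally, assume (c). If $\frac{2n}{n+1}\le p<2$, then $r\ge n$, so $0$ is admissible by
Lemma \ref{nik}(b) and Corollary \ref{product}(a). Thus $a_p-\frac12$ is admissible at $p=\frac{2n}{n+1}$, where it vanishes. It is
also admissible at $p=1$, by Corollary \ref{product}(b), and hence at all intermediate $p$ by convexity. Proposition \ref{small}
gives $\sigma_n(p)\le\sigma_n^*(p)$ for $1<p<2$. Together with (i) and (ii), this proves (a).
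\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
For $n=1$, combine Theorem \ref{main}(ii) and Theorem \ref{bounded}. For $n=2$ and $n=3$, the statement \eqref{Kn} holds by
\cite{Co} and \cite{OA} respectively, and Theorem \ref{main}(iii) applies.
\end{proof}

\end{document}
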